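# Strictness of the Safe Hierarchy inside the Second Collapsible Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *order* of a tree is the least order of a recursion scheme that generates it, and its *safe order* is the least order of a safe scheme that does. We determine which pairs of values occur. Apart from $(0,0)$ and $(1,1)$, they are exactly the pairs $(n,m)$ with $2\le n\le m\le\infty$. Thus the whole safe hierarchy is strict inside the trees of order 2, and collapse can save any prescribed number of levels. The lower bound holds for history-deterministic systems. It carries over to graphs up to bisimilarity and to nondeterministically generated languages of finite trees. Its limit case gives a short proof of Parys's theorem that safety is a proper restriction.

## 1 Introduction

Higher-order pushdown systems go back to Maslov [11]. The deterministic systems of level $n$ generate the same trees as the safe recursion schemes of order $n$ (Knapik, Niwiński and Urzyczyn [10]). These trees also form the $n$-th level of the tree hierarchy of Caucal [4, 3]. Hague, Murawski, Ong and Serre [7] added the collapse operation and obtained the same correspondence for arbitrary schemes.

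Two theorems describe how the resulting hierarchies lie against each other. Kartzow and Parys [9] found, for each $n$, a safe tree of order $n+1$ that no scheme of order $n$ generates. Parys [12] found a tree of order 2 that no safe scheme generates.

These theorems do not say what happens to a tree that belongs to both hierarchies. If collapse can be removed at all, can it be removed at the same level, or at least at a level bounded in terms of the original one? The two standard ways of separating levels cannot decide this. One uses growth rates [9] and the other uses the complexity of emptiness [5, 8]. Both give bounds that hold with and without collapse, so neither can place a tree of order 2 above the second safe level.

We show that there is no such bound and that every possible cost occurs. The lower bound applies to systems that accept *online*, meaning that their nondeterminism can be resolved without seeing the rest of the input. This includes all deterministic and all history-deterministic systems (see Section 2).

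**Theorem 1.1.** *There are languages $L_1,L_2,\dots$ and $L_\infty$ over a common alphabet with the following properties.*

1. *Each is accepted by a deterministic collapsible pushdown system of level 2.*
2. *For finite $m$, $L_m$ is accepted by a deterministic system of level $m+1$ without collapse.*
3. *No system of level $m$ without collapse accepts $L_m$ online. No system without collapse, of any level, accepts $L_\infty$ online.*

We give a tree the safe order $\infty$ if no safe scheme generates it.

**Corollary 1.2.** *There is a tree of order $n$ and safe order $m$ if and only if $n=m\le 1$ or $2\le n\le m\le\infty$, with $n$ finite.*

**Corollary 1.3.** *Let $m\ge1$ be finite.*

1. *Some collapsible pushdown graph of level 2 is bisimilar to a pushdown graph of level $m+1$, but to none of level $m$.*
2. *Some language of finite trees is generated by a nondeterministic scheme of order 2 and by a nondeterministic safe scheme of order $m+1$, but by no nondeterministic safe scheme of order $m$.*

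### 1.1 Related Work

The closest work is Parys's [12]. The case $m=\infty$ of Corollary 1.2 follows from it and [9], and our languages are modelled on his language of brackets and stars. His proof overview [12, Section 5] explains informally why each nesting of a bracket pattern should demand one more level. That idea is his. His separation theorems concern unbounded nesting and deterministic systems.

The exact finite levels and the extension to online acceptance are new here, as is the mechanism of the lower bound. Parys uses milestone configurations, a pumping lemma and types of sequences of configurations. We replace these by a pigeonhole argument on binary input words. We use the types of stacks from [9]. Upper runs, and the idea of transferring them while keeping a value in a finite monoid, come from [12].

Our result does not cover unrestricted nondeterministic word acceptors. Some restriction is necessary in Theorem 1.1, because nondeterminism can simulate collapse at level 2 [1]. Uezato [13] recently found a word language of order at most 7 that has no safe grammar. We do not determine the analogue of Corollary 1.2 for nondeterministic word languages.

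## 2 Pushdown Systems and Online Acceptance

A *$0$-stack* is a symbol from a finite set $\Gamma$. An *$l$-stack* is a sequence of $(l-1)$-stacks, called its *entries*, and its *size* is their number. Write $s^l:s^{l-1}$ for $s^l$ with $s^{l-1}$ appended on top, and let the colon associate to the right. A stack of level $m$ then decomposes as
$$s^m:s^{m-1}:\dots:s^0 ,$$
and its *top $l$-stack* is $s^l:\dots:s^0$.

The operations of level $l$ act on the top $l$-stack.

- $\mathsf{pop}^l$ removes its top entry, provided that another entry remains.
- $\mathsf{push}^l$, for $l\ge2$, duplicates its top entry.
- $\mathsf{push}^1_\gamma$ appends the symbol $\gamma$.

We use collapse explicitly only at level 2. There a symbol pushed onto $s^2:s^1:s^0$ may carry the *link* $s^2$. When that symbol or a copy of it is on top, $\mathsf{col}^2$ replaces the stack by the link. See [9] for the general definition.

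**Definition 2.1.** A *system of level $m$* has finitely many states, an initial state and a set of accepting states. Each transition tests the state and the top symbol, reads a letter or $\varepsilon$, changes the state and performs an operation. The initial stack contains only the symbol $\bot$. A word is *accepted* if it is read by a run from the initial configuration to an accepting state.

We write $|R|$ for the length of a run and $\mathsf{end}(R)$ for its last configuration. A run *extends* each of its initial segments.

A *pushdown graph* of level $m$ is the $\varepsilon$-contraction of the configuration graph of a system of level $m$, rooted at the initial configuration. Its $a$-edges are the runs that consist of $\varepsilon$-transitions followed by one $a$-transition. The system is without collapse unless the graph is called collapsible.

**Definition 2.2.** A system accepts $L$ *online* if it accepts exactly $L$ and has a resolver for every bound $M$. A *resolver* $\rho$ assigns a run from the initial configuration to each word $u$ of length at most $M$ that is a prefix of a word in $L$, such that

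- $\rho(u)$ reads $u$;
- $\rho(v)$ extends $\rho(u)$ whenever $u$ is a prefix of $v$;
- $\rho(u)$ is accepting whenever $u\in L$.

History-determinism (see, e.g., [6]) asks for one resolver that works for all $M$. All our languages have an end marker, so a deterministic system accepts them online.

## 3 Proof Structure

The language $L_\infty$ describes a device that records its input, sets and removes bookmarks, and finally replays the input up to the last remaining bookmark. A collapsible system stores bookmarks as links. In $L_m$ the use of bookmarks is organised into *blocks* nested to depth $m$, and one additional stack level per nesting is enough to do without links. Section 4 gives both constructions.

For the lower bound we prove, by induction on $r$, that the top $r$-stack cannot distinguish all blocks of rank $r$ (Proposition 6.1). For $r=m$ the top $r$-stack is the entire stack, and the system gives a wrong replay. The induction uses three ingredients.

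1. **Transfer (Section 5).** As long as the top $l$-stack of a run develops from the initial top $l$-stack, the rest of the stack matters only through a finite type.
2. **Checkpoints (Appendix A).** Suppose the top $r$-stack does distinguish the blocks of rank $r$. Then a bounded amount of input forces a moment whose top $(r-1)$-stack develops into the final one, however the block continues.
3. **Bookmarks (Appendix B).** Concatenate many blocks of rank $r-1$, each of which can be confused with another one. Replacing one at a time gives many configurations with the same top $(r-1)$-stack. Two of them have the same types. Removing the right number of bookmarks then exposes a difference that the system cannot see.

## 4 A Family of Languages

Let $\Sigma=\{0,1,\langle,\rangle,\mathsf a,\mathsf b\}$ and $D=\{0,1\}^*$. We call $0$ and $1$ *data letters*. While reading $w\in\Sigma^*$, maintain a list of prefixes of $w$, called *bookmarks*.

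- Each letter $\langle$ or $\mathsf a$ appends the prefix that ends with this letter.
- A letter $\mathsf b$ deletes the last bookmark if that bookmark was made by $\mathsf a$.
- A letter $\rangle$ deletes bookmarks from the end until it has deleted one made by $\langle$, or the list is empty.

Let $\mathrm{sel}(w)$ be the last bookmark, or $w$ itself if the list is empty. With two new letters $?$ and $\sharp$, and with $\mathrm{rev}$ denoting reversal, put
$$L_\infty=\{\,w\,?\,\mathrm{rev}(\mathrm{sel}(w))\,\sharp \;:\; w\in\Sigma^*\}.$$

**Definition 4.1.** Let $P_0=\{\langle\,\rangle\}$ and $P_r=\langle\,(P_{r-1}\mathsf a)^*\,\mathsf b^*\,\rangle$. An *$r$-block*, or block of *rank* $r$, is a word of $P_r$ with arbitrary data letters inserted between its first and last letter. The $r$-blocks form a regular language $\mathcal B_r$.

Let $K_m$ consist of the words in $\mathcal B_mD$ and the prefixes of $m$-blocks that end in a word of $\mathsf bD$. Define
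$$L_m=\{\,w\,?\,z\,\sharp\in L_\infty \;:\; w\in K_m\}.$$

When we speak of the letters of a block, we exclude those of its sub-blocks. Three facts are immediate.

- By matching brackets, no block is a proper prefix or a proper suffix of another block.
- If $w\in\mathcal B_mD$, then $\mathrm{sel}(w)=w$.
- Suppose that the innermost open block of $w$ has $n$ letters $\mathsf a$ and $t$ letters $\mathsf b$ so far. If $t<n$, then $\mathrm{sel}(w)$ ends at its $(n-t)$-th letter $\mathsf a$. Otherwise $\mathrm{sel}(w)$ ends at its letter $\langle$.

**Proposition 4.2.** *$L_\infty$ and every $L_m$ are accepted by deterministic collapsible systems of level 2.*

*Proof.* Begin with $\mathsf{push}^2$. On each letter $x\in\Sigma$ perform $\mathsf{push}^1_x$, $\mathsf{push}^2$, $\mathsf{pop}^1$. The top symbols of the 1-stacks below the top one then spell $\bot$ followed by the input read so far.

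The top 1-stack holds the bookmarks. After recording $\langle$ or $\mathsf a$, push a marker for that letter with a link. After recording $\mathsf b$ or $\rangle$, pop markers as prescribed.

On $?$, perform $\mathsf{col}^2$ if a marker is on top, and $\mathsf{pop}^2$ otherwise. The top symbols of the remaining 1-stacks spell $\bot\,\mathrm{sel}(w)$. Compare them with the input using $\mathsf{pop}^2$, and read $\sharp$ on reaching $\bot$. For $L_m$, the finite control also checks that $w\in K_m$. ∎

**Proposition 4.3.** *$L_m$ is accepted by a deterministic system of level $m+1$ without collapse.*

*Proof.* The finite control checks the format and knows the rank $r$ of the innermost open block. The *closing phase* of a block runs from its first $\mathsf b$ up to, but not including, its letter $\rangle$.

The stack symbols other than $\bot$ are *records* $(x,l)$, where $x\in\Sigma\cup\{\varepsilon\}$ and $1\le l\le m+1$ is the *level* of the record. To *replay* a stack, repeat the following until $\bot$ is on top: if the top record is $(x,l)$, output $x$ and perform $\mathsf{pop}^l$. The records of the letters $\langle$ and $\mathsf a$ of an $r$-block also store $r$ and are called *$r$-marks*.

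*Outside a closing phase*, a letter $x$ causes $\mathsf{push}^1_{(x,1)}$. If this pushes an $r$-mark with $r\ge2$, it is followed by $\mathsf{push}^r$ and $\mathsf{push}^1_{(\varepsilon,r)}$.

*In the closing phase of an $r$-block*, a letter $x$ causes four steps.

1. Perform $\mathsf{push}^{r+1}$.
2. If $x$ is the first $\mathsf b$, perform $\mathsf{pop}^r$ zero or more times until an $r$-mark is on top. Otherwise remove the previous record by $\mathsf{pop}^1$.
3. If $x=\mathsf b$ and the top mark records $\mathsf a$, perform $\mathsf{pop}^r$ one or more times until the next $r$-mark is on top.
4. Perform $\mathsf{push}^1_{(x,r+1)}$.

In either case, replaying the new stack outputs $x$ and reaches the old stack. So the stack after $w$ replays as $\mathrm{rev}(w)$. This handles $?$ when $w\in\mathcal B_mD$.

It remains to handle $?$ in the closing phase of an $r$-block. From the letter $\langle$ of this block until its first $\mathsf b$, the system uses only operations of level at most $r$, and never $\mathsf{pop}^r$. Every bookmark of the block leaves one entry of the top $r$-stack with an $r$-mark on top. No other entry above the first of these has an $r$-mark on top. Steps 2 and 3 therefore keep the mark of the selected bookmark directly below the top record.

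On $?$, perform $\mathsf{pop}^1$ and call the result $s'$. Let $s$ be the stack at the moment just after the selected mark was pushed. It replays as $\mathrm{rev}(\mathrm{sel}(w))$. The stack $s'$ differs from $s$ only by some additional $r$-stacks directly below the top $r$-stack. The lowest of them was saved at the first $\mathsf b$ and has a top record of level at most $r$. The others have top records of level $r+1$.

Replay $s'$, comparing the output with the input, until the first record of level greater than $r$ appears. If its level exceeds $r+1$, its pop removes the difference between the two stacks. If its level is $r+1$, replace its pop by the following: perform $\mathsf{pop}^{r+1}$ until the top record has level at most $r$, and then once more. From then on the replay agrees with that of $s$. ∎

Neither construction has an infinite $\varepsilon$-run, and both can be arranged to read exactly the prefixes of words in their language.

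## 5 Upper Runs and Types

From now on, until Appendix C, systems have level $m$ and no collapse.

Each sub-stack of a configuration in a run has a *parent* in the preceding configuration. After $\mathsf{push}^l$, the new entry and its sub-stacks have the corresponding originals as parents. After $\mathsf{push}^1$, the parent of the new symbol is the previous top symbol. Every other sub-stack has the sub-stack at the same position as its parent.

Iterating gives the *ancestor* of a sub-stack at each earlier time. Taking ancestors preserves containment of sub-stacks. A sub-stack is modified only while it is on top.

**Definition 5.1.** A run is *$l$-upper* if the ancestor at time 0 of its final top $l$-stack is the top $l$-stack.

A run is an *$l$-return* if the ancestor of its final top $(l-1)$-stack is, at time 0, the second entry from the top of the top $l$-stack, and is not on top at any time before the end.

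Compositions of $l$-upper runs are $l$-upper. If a run and one of its final segments are $l$-upper, then so is the remaining initial segment. A $\mathsf{push}^l$ followed by an $l$-return restores the top $l$-stack.

We use the following result of Kartzow and Parys.

**Proposition 5.2 ([9]).** *For each system there are finite partial orders $\mathcal T^0,\dots,\mathcal T^m$, and a map $\mathsf{type}$ sending $l$-stacks to $\mathcal T^l$, with the following properties.*

1. *$\mathsf{type}(s^l:s^{l-1})$ is a monotone function of $\mathsf{type}(s^l)$ and $\mathsf{type}(s^{l-1})$.*
2. *Let $c=(q,s^m:\dots:s^0)$ and $c'=(q,t^m:\dots:t^0)$, where $\mathsf{type}(s^i)\le\mathsf{type}(t^i)$ for all $i$. For every run from $c$ there is a run from $c'$ with the same final state.*
3. *For such $c$ and $c'$, consider an $l$-return from $c$ to $(q',u^m:\dots:u^0)$. There is an $l$-return from $c'$ to some $(q',v^m:\dots:v^0)$ with $\mathsf{type}(u^i)\le\mathsf{type}(v^i)$ for all $i>l$.*

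This is Theorem 3.1(1) of the full version of [9], applied to the family of runs in its Section 5. The monotonicity and the inequalities in item 3 are in its Appendix B, and returns are characterised in its Appendix E. The stacks in [9] carry links, but these do not affect types when there are no collapse transitions.

Let $\varphi$ be a morphism from input words to a finite monoid. Multiply the system by this monoid, so that its state accumulates the $\varphi$-value of the word read. Write $\mathsf{type}_\varphi$ for the types of the product.

The *$(l,\varphi)$-profile* of a configuration $(q,s^m:\dots:s^0)$ is
$$\bigl(q,\ \mathsf{type}_\varphi(s^m),\dots,\mathsf{type}_\varphi(s^{l+1})\bigr).$$
There are finitely many profiles. Write $c\sqsubseteq_l^\varphi c'$ if the two configurations have the same state and the same top $l$-stack, and each type in the profile of $c$ is at most the corresponding type for $c'$. The relation $\sqsubseteq_m^\varphi$ is equality. By Proposition 5.2(1), $\sqsubseteq_l^\varphi$ implies $\sqsubseteq_j^\varphi$ for $j\le l$.

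**Lemma 5.3 (Transfer).** *Let $c\sqsubseteq_l^\varphi c'$. Every run $R$ from $c$ has a counterpart $R'$ from $c'$ that ends in the same state and reads a word of the same $\varphi$-value. If $R$ is $l$-upper, then $R'$ can be chosen $l$-upper with $\mathsf{end}(R)\sqsubseteq_l^\varphi\mathsf{end}(R')$.*

*Proof.* Work in the product system. The first assertion is Proposition 5.2(2).

For the second, cut $R$ at every time when the ancestor of its final top $l$-stack is on top. It suffices to treat one piece. If the piece starts with an operation of level at most $l$, it has length one, and the same transition can be applied to $c'$. It cannot start with $\mathsf{pop}^i$ for $i>l$, which would delete the ancestor.

So suppose that it starts with a push of level $i>l$. Apply the same transition to $c'$. By Proposition 5.2(1), the resulting configurations are again related by $\sqsubseteq_l^\varphi$. If the ancestor is now on top, the piece has ended.

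Otherwise the ancestor is the top $l$-stack of the original $(i-1)$-stack, just below the new entry. Follow the $(i-1)$-stack that contains the ancestor. It is unchanged until it returns to the top, and at that moment the piece ends. Thus the rest of the piece is an $i$-return. Take its counterpart from Proposition 5.2(3).

Both pieces restore their initial top $i$-stack, and both are $l$-upper. The types above level $i$ satisfy the required inequalities by Proposition 5.2(3). ∎

## 6 Confusing Two Blocks

Suppose that a system of level $m$ accepts $L_m$ online. We first fix constants that depend only on this system.

Say that a morphism *recognises* a language if membership depends only on the value of a word. Choose a morphism $\psi$ to a finite monoid that recognises
$$\mathcal B_rD,\quad D\,\mathsf a\,\mathcal B_rD\quad(0\le r\le m),\qquad D\,\mathsf{ab}\,D,\quad D\,\mathsf b\,D,\quad D\,?\,\Sigma^*\sharp. \tag{1}$$
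We write $\sqsubseteq_l$ for $\sqsubseteq_l^\psi$. Let $\kappa$ bound, for every $l$, the number of pairs consisting of an $(l,\psi)$-profile and a $\psi$-value. Put
$$\lambda_m=0,\qquad \lambda_{l-1}=(\kappa+1)(\lambda_l+1),\qquad \lambda=\lambda_0.$$

Choose $N_0$ so that there are more than $\kappa|\Gamma|$ blocks of rank 0 and length at most $N_0$. Given $N_{r-1}$, choose a morphism $\varphi_r$ to a finite monoid that recognises the languages (1) and the languages
$$Q_C=D\,?\,\mathrm{rev}(\Sigma^*\,C\,D\,\mathsf a)\,\sharp\qquad(C\in\mathcal B_{r-1},\ |C|\le N_{r-1}). \tag{2}$$
Let $n_r$ exceed the number of $(r-1,\varphi_r)$-profiles, and put
$$N_r=n_r(N_{r-1}+2\lambda+2)+2.$$
An $r$-block is *short* if its length is at most $N_r$.

Now fix a resolver $\rho$ for the bound $2N_m+2$. A word $p$ is an *$r$-position* if $|p|+N_r\le N_m$ and $pB$ is a prefix of an $m$-block for every $r$-block $B$.

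**Proposition 6.1.** *Let $0\le r\le m$ and let $p$ be an $r$-position. For every short $r$-block $B$, let $E(B)$ be a run that extends $\rho(pB)$ and reads a word in $pBD$.*

*Then there are a short $r$-block $B$, an $r$-block $B'\ne B$, and a run $E'$ from the initial configuration that reads a word in $pB'D$, such that*
$$\mathsf{end}(E(B))\sqsubseteq_r\mathsf{end}(E').$$

The block $B'$ may be long, and $E'$ need not follow the resolver. The proof occupies Appendices A and B.

*Proof of Theorem 1.1.* Items 1 and 2 are Propositions 4.2 and 4.3.

For item 3, apply Proposition 6.1 with $r=m$, $p=\varepsilon$ and $E(B)=\rho(B)$. We obtain a run $E'$ that reads $B'x$, with $B'\neq B$ and $x\in D$, and ends in the same configuration as $\rho(B)$. Continue it by the remainder of $\rho(B\,?\,\mathrm{rev}(B)\,\sharp)$. The system accepts $B'x\,?\,\mathrm{rev}(B)\,\sharp$. But $\mathrm{sel}(B'x)=B'x\ne B$, a contradiction.

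Finally, suppose that a system of level $m$ accepts $L_\infty$ online. Its product with a finite automaton checking $w\in K_m$ then accepts $L_m$ online, which we have just excluded. ∎

## A Checkpoints

Fix $r\ge1$, an $r$-position $p$ and runs $E(B)$ as in Proposition 6.1. A *stem* is a nonempty proper prefix of an $r$-block. Appending data letters to a stem gives a stem. A *completion* of a stem is a short $r$-block that begins with it.

**Definition A.1.** Let $u$ be a stem with $|u|\le N_r$. An *$l$-checkpoint for $u$* is an initial segment $Z$ of $\rho(pu)$ such that, for every completion $B$ of $u$, the part of $E(B)$ after $Z$ is $l$-upper.

A checkpoint for $u$ remains a checkpoint when $u$ is extended.

**Lemma A.2.** *Suppose that the conclusion of Proposition 6.1 fails for $p$ and $E$. Let $r-1\le l\le m$, and let $u$ be a stem with $|u|+\lambda_l\le N_r$. Then, for some $x\in D$ with $|x|\le\lambda_l$, there is an $l$-checkpoint for $ux$ that extends $\rho(pu)$.*

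*Proof.* We use downward induction on $l$. Every run is $m$-upper, so for $l=m$ take $x=\varepsilon$ and the run $\rho(pu)$. Assume the claim for some $l\ge r$, and let $|u|+\lambda_{l-1}\le N_r$.

*A tree of checkpoints.* For each binary word $\sigma$ of length at most $\kappa$, we define a stem $u_\sigma$ and an $l$-checkpoint $Z_\sigma$ for it. Apply the induction hypothesis to $u$ to obtain $u_\varepsilon$ and $Z_\varepsilon$. For $c\in\{0,1\}$, apply it to $u_\sigma c$ to obtain $u_{\sigma c}$ and $Z_{\sigma c}$.

Thus $Z_{\sigma c}$ extends $\rho(pu_\sigma c)$, and hence extends $Z_\sigma$. Each $u_\sigma$ extends $u$ by at most $\lambda_{l-1}$ data letters, and all the applications meet the length condition. Call $\sigma$ a *leaf* if $|\sigma|=\kappa$.

If some leaf $\sigma$ has no completion of $u_\sigma$, then $Z_\sigma$ is vacuously an $(l-1)$-checkpoint. Assume from now on that completions exist for all leaves.

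For a run $Z$ extending $Z_\varepsilon$, let $h_Z(t)$ be the size at time $t$ of the ancestor of the final top $l$-stack of $Z$. We consider only times $|Z_\varepsilon|\le t\le|Z|$. The function $h_Z$ changes by at most one per step. When it decreases, the ancestor is on top.

If $B$ completes $u_\sigma$, then $h_{E(B)}$ extends $h_{Z_\sigma}$, because $Z_\sigma$ is a checkpoint. Moreover, the ancestor is on top at time $|Z_\varepsilon|$. For a leaf $\sigma$ put
$$f(\sigma)=\min h_{Z_\sigma},\qquad g(\sigma)=\min\{\min h_{E(B)} : B\text{ completes }u_\sigma\}.$$
Then $g(\sigma)\le f(\sigma)$.

*Case 1: $g(\sigma)=f(\sigma)$ for some leaf $\sigma$.* Let $t_0$ be the first time at which $h_{Z_\sigma}$ equals $f(\sigma)$. The ancestor is on top at that time.

Let $B$ complete $u_\sigma$, and trace the final top $(l-1)$-stack of $E(B)$ back to time $t_0$. Its index, counted from the bottom of the ancestor $l$-stack, is at least $f(\sigma)$ at the end of the run. Going backwards, this index changes only at a push of level $l$ that created the entry. It then becomes the previous size of the $l$-stack, which is at least $f(\sigma)$.

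At time $t_0$ the index is therefore exactly $f(\sigma)$, so the entry is on top. Hence the first $t_0$ steps of $Z_\sigma$ form the required $(l-1)$-checkpoint for $u_\sigma$.

*Case 2: $g(\sigma)<f(\sigma)$ for all leaves.* We derive a contradiction. Choose a leaf $\sigma_0$ that minimises $g$. For $0\le i<\kappa$, choose $\sigma_{i+1}$ to minimise $g$ among the leaves that agree with $\sigma_i$ in the first $i$ letters and differ from it in the next one. The sets over which we minimise decrease, so
$$g(\sigma_0)\le\dots\le g(\sigma_\kappa)=:y<f(\sigma_\kappa).$$
Let $\tau_i$ be the prefix of $\sigma_\kappa$ of length $i$. It is also a prefix of $\sigma_i$. Choose a completion $B_i$ of $u_{\sigma_i}$ that attains $g(\sigma_i)$.

Each function $h_{E(B_i)}$ starts above $y$ and later takes the value $y$. Let $t_i$ be the first time that it does so. Up to time $|Z_{\tau_i}|$ it agrees with $h_{Z_{\sigma_\kappa}}$, so
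$$t_i>|Z_{\tau_i}|. \tag{3}$$

At time $t_i$ the ancestor is on top. It consists of the lowest $y$ entries of the top $l$-stack of $\mathsf{end}(Z_\varepsilon)$. These entries are unchanged, since none has been on top in the meantime. Thus the $\kappa+1$ configurations $c_i$, reached by $E(B_i)$ at time $t_i$, all have the same top $l$-stack.

Let $pw_i$ be the word read by $E(B_i)$ up to time $t_i$. By the choice of $\kappa$, there are $i<j$ such that $c_i$ and $c_j$ have the same $(l,\psi)$-profile and $\psi(w_i)=\psi(w_j)$.

The part of $E(B_i)$ after time $t_i$ is $l$-upper. Transfer it to $c_j$ by Lemma 5.3, and append the counterpart to the first $t_j$ steps of $E(B_j)$. This gives a run $E'$ with
$$\mathsf{end}(E(B_i))\sqsubseteq_l\mathsf{end}(E').$$
Since $l\ge r$, the same holds for $\sqsubseteq_r$. Since $\psi$ recognises $\mathcal B_rD$, the run $E'$ reads a word in $pB'D$ for some $r$-block $B'$.

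Write $\tau_{i+1}=\tau_ic$. By (3) applied to $j$, the word $w_j$ begins with the stem $u_{\tau_i}c$. Hence so does $B'$. But $B_i$ begins with $u_{\tau_i}$ followed by the other data letter. Thus $B'\ne B_i$, and the conclusion of Proposition 6.1 holds, contrary to our assumption. ∎

## B Proof of Proposition 6.1

We use induction on $r$. For $r=0$, the choice of $N_0$ gives two short blocks whose runs $E(B)$ end with the same $(0,\psi)$-profile and the same top symbol. This proves the claim.

Let $r\ge1$, and suppose that the conclusion fails for $p$ and $E$. Write $n=n_r$ and $\varphi=\varphi_r$. In this section, *checkpoint* means $(r-1)$-checkpoint and *upper* means $(r-1)$-upper.

**Setting the bookmarks.** Start with $v_0=\langle$. For $i=1,\dots,n$, we construct a stem $v_i$ as follows.

For every short $(r-1)$-block $C$, apply Lemma A.2 to the stem $v_{i-1}C$. It gives a data word $x(C)$ of length at most $\lambda$, and a checkpoint $Z(C)$ for $v_{i-1}Cx(C)$ that extends $\rho(pv_{i-1}C)$.

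The word $pv_{i-1}$ is an $(r-1)$-position. Apply the induction hypothesis to it and to the runs $Z(C)$. We obtain a short $(r-1)$-block $C_i$, an $(r-1)$-block $C_i'\ne C_i$, and a run $Z_i'$ reading a word in $pv_{i-1}C_i'D$. With $Z_i=Z(C_i)$, they satisfy
$$\mathsf{end}(Z_i)\sqsubseteq_{r-1}\mathsf{end}(Z_i'). \tag{4}$$
Put $v_i=v_{i-1}\,C_i\,x(C_i)\,\mathsf a$.

**Removing the bookmarks.** For $t=1,\dots,n-1$, apply Lemma A.2 to $v_{n+t-1}\mathsf b$. This gives a stem $v_{n+t}\in v_{n+t-1}\mathsf bD$ and a checkpoint $Z_{n+t}$ for it that extends $\rho(pv_{n+t-1}\mathsf b)$.

Each of the first $n$ rounds adds at most $N_{r-1}+\lambda+1$ letters, and each later round adds at most $\lambda+1$. By the definition of $N_r$, all the length conditions used above hold, and $v_{2n-1}\rangle$ is a short $r$-block.

This block completes all the stems $v_i$. Hence the run $R_i$ leading from $Z_i$ to $Z_{i+1}$ is upper. It reads a word in
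$$D\,\mathsf a\,\mathcal B_{r-1}D\ \ (i<n),\qquad D\,\mathsf{ab}\,D\ \ (i=n),\qquad D\,\mathsf b\,D\ \ (i>n).$$
Both $\psi$ and $\varphi$ recognise these languages, so counterparts read words of the same form.

**Replacing one sub-block.** For each $i\le n$, start from (4) and transfer $R_i,\dots,R_{n-1}$ in succession by Lemma 5.3. This extends $Z_i'$ to a run $Y_i$ that reads a word in
$$p\,v_{i-1}\,C_i'\,D\,(\mathsf a\,\mathcal B_{r-1}D)^{n-i}$$
and satisfies $\mathsf{end}(Z_n)\sqsubseteq_{r-1}\mathsf{end}(Y_i)$.

All the runs $Y_i$ end with the same top $(r-1)$-stack. Since $n$ exceeds the number of $(r-1,\varphi)$-profiles, there are $i<j$ with
$$\mathsf{end}(Y_i)\sqsubseteq_{r-1}^{\varphi}\mathsf{end}(Y_j). \tag{5}$$

**Asking for the $i$-th bookmark.** Let $t=n-i$, so that $1\le t\le n-1$. The word $w=pv_{n+t}$ belongs to $K_m$ and has length at most $N_m$. The accepting run $\rho(w\,?\,\mathrm{rev}(\mathrm{sel}(w))\,\sharp)$ extends $Z_{n+t}$. Let $R_?$ be its part after $Z_{n+t}$, which reads a word in $D\,?\,\Sigma^*\sharp$.

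Using $\psi$, transfer
$$R_n,\ \dots,\ R_{n+t-1},\ R_?$$
in succession to the end of $Y_i$. The first $t$ counterparts are upper. Using (5), transfer all these counterparts once more, in succession, to the end of $Y_j$.

We now have two accepting runs, one extending $Y_i$ and one extending $Y_j$. Their last pieces read words $z_i,z_j\in D\,?\,\Sigma^*\sharp$ with $\varphi(z_i)=\varphi(z_j)$.

Both accepted words belong to $L_m$. In both, when $?$ is read, the innermost open block is the one that starts after $p$. It has $n$ letters $\mathsf a$ and $t$ letters $\mathsf b$. The selected prefix therefore ends at its $i$-th letter $\mathsf a$.

For the run through $Y_j$ this prefix is $pv_i$, because $j>i$. It ends in a word of $C_iD\,\mathsf a$, so $z_j$ belongs to the language $Q_{C_i}$ of (2). Since $C_i$ is short, $\varphi$ recognises this language. Hence $z_i\in Q_{C_i}$ as well.

The selected prefix for the run through $Y_i$ thus ends in a word of $C_iD\,\mathsf a$. By construction it also ends in a word of $C_i'D\,\mathsf a$. No block is a proper suffix of another, so $C_i=C_i'$. This contradicts their choice. ∎

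## C Trees, Graphs and Tree Languages

A tree has a scheme of order $n$ if and only if a deterministic collapsible system of level $n$ generates it [7]. The same holds for safe schemes and systems without collapse [10].

For a language $L$, let $T(L)$ be the complete tree whose nodes are the input words, with label $1$ on words in $L$ and label $0$ elsewhere. The systems of Section 4 become generators of $T(L_m)$ by emitting a label before each branching and using a sink for missing transitions. Conversely, a generator of $T(L)$ yields a deterministic acceptor of $L$ at the same level: it reads a letter to choose a child and accepts at label $1$.

By Theorem 1.1, $T(L_m)$ therefore has order at most 2 and safe order exactly $m+1$. This includes $m=\infty$, with $\infty\pm1=\infty$.

*Proof of Corollary 1.2.* The order never exceeds the safe order, and schemes of order at most 1 are safe. So the stated condition is necessary. A regular tree realises $(0,0)$, and a nonregular tree of order 1 realises $(1,1)$.

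Let $2\le n\le m\le\infty$. By [9, Corollary 1.2], some tree $G_n$ has a safe scheme of order $n$ and no scheme of order $n-1$. Join $G_n$ and $T(L_{m-1})$ below a new root. At each level, generators for the two subtrees combine into a generator for the whole tree, and a generator for the whole tree restricts to either subtree. The new tree thus has order $n$ and safe order $\max(n,m)=m$. ∎

*Proof of Corollary 1.3(1).* Take the graphs of the two systems for $L_m$ in Section 4. Both are deterministic, and their traces are exactly the prefixes of words in $L_m$. Hence they are bisimilar.

Suppose that the graph of a level-$m$ system without collapse is bisimilar to them. Let that system accept exactly after reading $\sharp$. It then accepts $L_m$. Following the bisimulation along each word, with a fixed choice of matching edges, gives a resolver. This contradicts Theorem 1.1. ∎

*Proof of Corollary 1.3(2).* Regard a nondeterministic scheme as a scheme with an additional binary terminal $\mathsf{or}$. Its language consists of the finite trees obtained by resolving the choices in its generated tree. We may assume that every rule emits $\mathsf{or}$, so that no computation diverges silently.

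Let $F_m$ be the set of finite trees obtained from $T(L_m)$ by replacing subtrees with a new leaf $\square$. Allowing the choice of $\square$ before each node gives a scheme of order 2, and a safe scheme of order $m+1$, for $F_m$.

Suppose that a safe scheme of order $m$ generates $F_m$, and let $U$ be its tree with the choices unresolved. Call a node *productive* if some resolution of its subtree is finite. This property is definable in monadic second-order logic. Marking a set of nodes definable in that logic preserves safe order $m$ [3, 2]. So a level-$m$ system without collapse generates $U$ with its productive nodes marked.

Turn this generator into a word acceptor.

- At an $\mathsf{or}$-node it moves silently to a productive child.
- At a node labelled $0$ or $1$ it may read a letter and move to the corresponding child.
- At a node labelled $1$ it may also accept.
- At $\square$ it blocks.

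Every explored path extends to a finite resolution of $U$, that is, to a tree in $F_m$. Hence every accepted word belongs to $L_m$.

For each $M$, some resolution contains all nodes of $T(L_m)$ up to depth $M$. Its choices define a resolver for the bound $M$. The system therefore accepts $L_m$ online, contradicting Theorem 1.1. ∎
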